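\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\pagestyle{plain}

\title{Fourier phase retrieval at oversampling ratio two, with applications to Gerchberg-Saxton error reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic complex image with $n^d$ pixels, $d\ge2$, $n\ge3$, is determined by the magnitudes of its $M^d$-point Fourier transform if and only if $M^d>2n^d$, as proposed by Miao, Sayre and Chapman. This follows from an exact criterion for generic uniqueness in complex phase retrieval, valid for every 3-connected system of measurements. The criterion also settles the complex form of the Bendory-Edidin conjecture for sparse signals of prime length. It gives conditions on the support alone under which Gerchberg-Saxton error reduction, once its residual is small, converges linearly to the true signal.

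\medskip\noindent
{\bf Key words:} Phase retrieval $\cdot$ oversampling $\cdot$ generic uniqueness $\cdot$ transversality $\cdot$ Gerchberg-Saxton $\cdot$ global rigidity
\end{abstract}
\maketitle

\section{Introduction}
We study the recovery of a signal $x:G\to\C$ on a finite abelian group from its Fourier magnitude $|\widehat x|$. The prior information is that $x$ is supported in a given set $S$, or only that it has at most $|S|$ non-zero entries. At best one finds $x$ up to its {\em trivial associates} $e^{i\alpha}x(\cdot-g)$ and $e^{i\alpha}\overline{x(g-\cdot)}$.

The classical method is error reduction \cite{gs}, which projects in turn on the prior set and the magnitude set. Noll and Rondepierre \cite{nr} proved its local convergence for subanalytic priors, and Noll \cite{noll} treated the infeasible case. These results give a rate $O(k^{-\rho})$ and do not relate the limit to $x$. Linear rates are available under transversality, but it is objected in \cite{noll} that this hypothesis cannot be verified for the priors used in practice. Two questions thus remain: when do the data determine the signal, and when do the two sets meet transversally?

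For images with $n^d$ pixels, $d\ge2$, Hayes \cite{hayes} proved generic uniqueness on the grid $G=\Z_M^d$ with $M\ge2n-1$. The oversampling ratio $|G|/|S|$ is then about $2^d$. His proof factors the polynomial whose coefficients are the autocorrelation of $x$, and aliasing destroys this polynomial on coarser grids. From a count of equations and from experiments, Miao, Sayre and Chapman \cite{msc} proposed that a ratio above $2$ suffices; see also \cite{millane}. This has become the standard rule in coherent diffraction imaging, but to our knowledge it has not been proved. Elser and Millane \cite{em} refined the count to the constraint ratio $|S-S|/2|S|$. Bendory and Edidin \cite{be} conjectured that the analogous count decides generic uniqueness for real sparse signals on $\Z_N$, even when the support is unknown. Results in that direction concern sparsity in a generic basis \cite{es} or random sparse supports \cite{zz}. For {\em generic} measurements of a vector in $\C^r$, it is known that $2r$ magnitudes suffice \cite{bce}. For {\em prescribed} measurements, a characterization is known when signals and measurement vectors are real \cite{fmnw}.

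We show that for $|S|\ge3$ generic uniqueness is governed by the inequalities
\begin{equation}\label{crit}
|S-S|\ge2|S|,\qquad |S+\Lambda|\ge|S|+\tfrac12|\Lambda|\quad\mbox{for every subgroup }\Lambda\ne\{0\}.
\end{equation}
They are always necessary. They are sufficient, for the support prior and for the sparsity prior, unless $S$ is {\em quasi-periodic}. This means that for some subgroup $\Lambda\ne\{0\},G$ at most one coset of $\Lambda$ meets both $S$ and its complement. For cubes we obtain exactly the rule of \cite{msc}. For $N$ prime we obtain uniqueness precisely when $|S|<N/2$ and $S$ is not an arithmetic progression. We also characterize generic transversality for every support, and deduce linear convergence of error reduction, including for noisy data.

Behind these statements is Theorem \ref{main}, which concerns arbitrary linear measurements. We certify uniqueness by a stress of maximal rank, following Connelly \cite{connelly} and Gortler, Healy and Thurston \cite{ght} in rigidity theory. The work lies in showing that such a stress exists. If it did not, a tangent space computation like that in Martens' theorem on special divisors \cite{martens} would produce two spaces of functions whose product has the least possible dimension. We classify such pairs and exclude them by a second order argument.

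Our results concern generic complex signals. They do not cover real-valued signals, they give no bound on stability constants, and they do not assert that error reduction succeeds from every starting point.

Section \ref{s:prep} fixes the setting and Section \ref{s:trans} treats transversality. Sections \ref{s:trio} and \ref{s:stress} provide the tools for the uniqueness theorem of Section \ref{s:unique}. Fourier measurements follow in Section \ref{s:fourier}, and error reduction in Section \ref{s:gs}.

\section*{Notation}
Let $E$ be a set with $m$ elements. Vectors in $\R^E$ or $\C^E$ are multiplied coordinatewise, and $UU'$ is the span of the products of elements of $U$ and $U'$. Annihilators $U^\perp$ refer to the {\em bilinear} form $\langle a,b\rangle=\sum_\omega a_\omega b_\omega$. For $A\subset E$, we write $U|_A$ for the restriction of a subspace $U$ to $A$, and $U_A$ for the space of its vectors supported in $A$. Thus $(U|_A)^\perp=(U^\perp)_A$. We put $r_U(A)=\dim U|_A$ and
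\begin{equation}\label{lambda}
\lambda_U(A)=r_U(A)+r_U(A^c)-\dim U=r_U(A)-\dim U_A=r_U(A)+r_{U^\perp}(A)-|A|.
\end{equation}
This is the codimension of $U_A\oplus U_{A^c}$ in $U$. The function $\lambda_U=\lambda_{U^\perp}$ is symmetric and submodular. It is the connectivity function of the matroid of $U$; see \cite{oxley}.

We have $\lambda_U(A)=0$ exactly when $1_AU\subset U$. The minimal non-empty sets of this kind partition $E$ and are the {\em components} of $U$. If there is only one, $U$ is {\em connected}. If moreover $\lambda_U(A)\ge2$ whenever $|A|,|A^c|\ge2$, then $U$ is {\em 3-connected}. A set $A$ is {\em $U$-connected} if $U|_A$ is connected. Note that $U$ is connected whenever $UU'$ is. If $U$ is connected and $hU\subset U$, then $h$ is constant, since the indicators of its level sets are polynomials in $h$.

For a partition $\pi$ of $E$ we put $\varepsilon_U(\pi)=\sum_{A\in\pi}r_U(A)-\dim U\ge0$. The space of real polynomials of degree at most $n$ is $\mathcal P_n$.

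For a complex subspace $U$ we have $\re U=\im U$ and
\begin{equation}\label{real}
\dim\re U+\dim(U\cap\R^E)=2\dim_\C U,\qquad(\re U)^\perp=U^\perp\cap\R^E.
\end{equation}

\begin{lemma}\label{phase}
Let $\theta(t)$ be a smooth curve in $\R^E$ with $\theta(0)=0$, and with derivatives $\theta',\theta''$ at $0$. Suppose $e^{-i\theta(t)}U\cap\R^E$ has constant dimension. Then for every $h\in U\cap\R^E$ there is $h'\in\R^E$ with
\[
h'+i\theta'h\in U,\qquad 2\theta'h'+\theta''h\in\re U.
\]
In particular $\theta'h\in\re U$.
\end{lemma}

\begin{proof}
Constant dimension gives a smooth real curve $h(t)$ through $h$ with $e^{i\theta(t)}h(t)\in U$. Take the first derivative, and the imaginary part of the second.
\end{proof}

\section{Preparation}\label{s:prep}
A system of $m$ linear measurements is described by its range, a complex subspace $V\subset\C^E$ of dimension $r$. We assume that no coordinate vanishes on all of $V$. The task is to find $p\in V$ from $|p|$.

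We call $V$ {\em self-conjugate} if $V=\tau\overline V$ for some $\tau\in\C^E$ without zeros. If $V$ is connected, then $\tau$ is unique up to a scalar and $|\tau|$ is constant, so we take $|\tau|=1$. The {\em twin} $\tau\overline p\in V$ has the same magnitude as $p$. Replacing $V$ by $\tau^{-1/2}V$, we may assume $V=\overline V$ in this case. We say that $p$ is {\em determined} if every $p'\in V$ with $|p'|=|p|$ is a multiple of $p$ or, in the self-conjugate case, of its twin.

Let $Z(V)$ be the Zariski closure of $\{pq:p\in V,\ q\in\overline V\}$. It is an irreducible cone which spans $V\overline V$. The differentials of the maps $(p,q)\mapsto pq$ and $p\mapsto|p|^2$ have the ranges
\[
T(p,q)=p\overline V+qV,\qquad T(p)=\re(\overline pV).
\]
The space $T(p,\overline p)$ is the complexification of $T(p)$, and all these spaces have dimension at most $2r-1$.

A property holds for {\em generic} $p\in V$ if it holds outside a proper real algebraic subset. The pairs $(p,\overline p)$ are Zariski dense in $V\times\overline V$. Hence a property of generic pairs $(p,q)$ holds at $(p,\overline p)$ for generic $p$.

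\section{Transversality}\label{s:trans}
Let $p\in V$ have no zeros. We say that $V$ and the torus $\{y:|y|=|p|\}$ are {\em transversal} at $p$ if their tangent spaces meet only in the unavoidable line $i\R p$; compare \cite{begm}. This is the same as $\dim T(p)=2r-1$. For a partition $\pi$ of $E$ put
\[
\kappa(\pi)=\sum_{A\in\pi}\big(2r_V(A)-1\big).
\]
The following formula is known \cite{bernstein,depry}. We include the short proof.

\begin{proposition}\label{rank}
{\bf (Generic rank).} For generic $p$ we have $\dim T(p)=\min_\pi\kappa(\pi)$. The components of $T(p)$ do not depend on the generic $p$, and they form a minimizing partition.
\end{proposition}

\begin{proof}
The ranks of all restrictions $T(p)|_A$ are generically constant and at most $2r_V(A)-1$. Hence $\dim T(p)\le\kappa(\pi)$ for every $\pi$. Let $A$ be a component and $U=(V/p)|_A$, so that $\re U$ is connected. Apply Lemma \ref{phase} to $\theta(t)=\arg(1+tv)$, $v\in U$. It shows that every $h\in U\cap\R^A$ multiplies $\re U$ into itself and is therefore constant. By (\ref{real}), $\dim T(p)|_A=2r_V(A)-1$.
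\end{proof}

For the support prior, $E$ is the dual group of $G$ and $V=V_S=\{\widehat x:x\in\C^S\}$. Let $\Lambda\subset G$ be a subgroup, and let $A$ be one of the $|\Lambda|$ cosets of its annihilator $\Lambda^0\subset E$. The characters of $E$ given by $s,s'\in G$ are proportional on $A$ if $s-s'\in\Lambda$, and orthogonal on $A$ otherwise. Since $V_S^\perp=\overline{V_{G\setminus S}}$, formula (\ref{lambda}) gives
\begin{equation}\label{coset}
r_V(A)=\frac{|S+\Lambda|}{|\Lambda|},\qquad\lambda_V(A)=\#\{\mbox{cosets of $\Lambda$ meeting both $S$ and $G\setminus S$}\}.
\end{equation}

\begin{corollary}\label{trans}
{\bf (Support prior).} For generic $x\in\C^S$,
\[
\dim T(\widehat x)=\min_\Lambda\big(2|S+\Lambda|-|\Lambda|\big).
\]
Hence transversality holds generically if and only if $|S+\Lambda|\ge|S|+\frac12(|\Lambda|-1)$ for every subgroup $\Lambda$.
\end{corollary}

\begin{proof}
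The space $V_S$ is invariant under translations of $E$, hence so is the generic partition into components. This partition therefore consists of the cosets of some $\Lambda^0$. Now use (\ref{coset}).
\end{proof}

\begin{example}
The original problem of \cite{gs} prescribes both $|x|$ and $|\widehat x|$, so that $V=\{(x,\widehat x)\}$ and $m=2r$. Parseval's identity gives $r_{V^\perp}=r_V$, whence $2r_V(A)=|A|+\lambda_V(A)$. The space $V$ is connected because the Fourier matrix has no zero entry. Thus $\kappa(\pi)\ge2r$ whenever $|\pi|\ge2$, and transversality holds for generic $x$ here as well.
\end{example}

\section{Tight trios}\label{s:trio}
All spaces in this section are real. The inequality $\xi(E)\ge0$ below is Kneser's theorem for codes \cite{mz}. The argument by ears, which gives the refinement we need, is close to that of \cite{lp}.

\begin{lemma}\label{kneser}
Let $L=U_1U_2\ne0$ be connected, and put $\xi(A)=r_L(A)-r_{U_1}(A)-r_{U_2}(A)+1$. Every non-empty $L$-connected set $A$ satisfies $0\le\xi(A)\le\xi(E)$. If in addition $\xi(E)=0$ and $A\ne E$, then there is $c\in L^\perp$ for which the form $X(a,b)=\langle1_Ac,ab\rangle$ on $U_1\times U_2$ has rank one.
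\end{lemma}

\begin{proof}
Let $A\ne E$. Since $L^\perp$ is connected, there is $c\in L^\perp$ with $1_Ac\notin L^\perp$, that is, with $X\ne0$. Choose it so that the non-empty set $P=\operatorname{supp}c\setminus A$ is minimal.

The vectors of $(L^\perp)_{A\cup P}$ restrict on $P$ to multiples of $c$. Otherwise $c$ would be a sum of two such vectors, each with a zero in $P$, and one of them would contradict minimality. Hence $r_L(A\cup P)=r_L(A)+|P|-1$. If $B$ is the component of $L|_{A\cup P}$ containing $A$, then $1_Bc\in L^\perp$, and minimality gives $P\subset B$. So $A\cup P$ is $L$-connected.

Let $U_i^0=(U_i)_{A^c}|_P$, which has dimension $d_i=r_{U_i}(A\cup P)-r_{U_i}(A)$. We have $X(a,b)=-\langle1_Pc,ab\rangle$. Therefore $cU_1^0$ annihilates $U_2|_P$, and $X$ factors in its second argument through $U_2|_P/U_2^0$. This gives $\rank X\le r_{U_2}(P)-d_2\le|P|-d_1-d_2$, so that
\[
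\xi(A\cup P)-\xi(A)\ge\rank X-1\ge0.
\]
Iteration yields $\xi(A)\le\xi(E)$. Applied to $L|_A$ and a singleton, on which $\xi$ vanishes, the same inequality yields $\xi(A)\ge0$. If $\xi(E)=0$, we must have $\rank X=1$.
\end{proof}

\begin{definition}
Let $m\ge2$. We call $(U_1,U_2,U_3)$ a tight trio if $U_1U_2=U_3^\perp$, this space is connected, and $\dim U_1+\dim U_2+\dim U_3=m+1$.
\end{definition}

The dimension condition says that $\xi(E)=0$. The symmetric formulation is borrowed from the theory of sumsets \cite{bdm}.

\begin{lemma}\label{trio}
Let $(U_1,U_2,U_3)$ be a tight trio, and let $A$ be $U_3^\perp$-connected with $|A|\ge2$.
\begin{itemize}
\item[(a)] If $U_2\subset U_2'$ and $U_1U_2'\subset U_1U_2$, then $U_2'=U_2$. Every permutation of the trio is a tight trio.
\item[(b)] $(U_1|_A,U_2|_A,(U_3)_A)$ is a tight trio on $A$.
\item[(c)] If $\lambda_{U_3}(A)=1$, then $\lambda_{U_1}(A)=\lambda_{U_2}(A)=1$.
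\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{kneser} for the pair $U_1,U_2'$ gives $\dim U_2'\le\dim U_2$. The choice $U_2'=(U_1U_3)^\perp$ shows $U_1U_3=U_2^\perp$. All three spaces are connected, so (a) follows. Part (b) is the equality $\xi(A)=0$.

For (c) take $c\in U_3$ and $X$ as in Lemma \ref{kneser}. Then $U_3|_A$ is spanned by $(U_3)_A$ and $c|_A$. If $b\in U_2$ and $X(\cdot,b)=0$, it follows that $1_Ab$ annihilates $U_1U_3$, so that $1_Ab\in U_2$. These $b$ form a hyperplane, whence $\lambda_{U_2}(A)=1$. The same argument applies to $U_1$.
\end{proof}

For maximum distance separable codes, the next result is the analogue of Vosper's theorem proved in \cite{mz}. We need it under a much weaker hypothesis.

\begin{proposition}\label{vosper}
{\bf (Structure of tight trios).} Suppose that all members of a tight trio have dimension at least $2$ and that $U_3$ is 3-connected. Then there are an injective $g:E\to\R$ and functions $a_i$ without zeros such that $U_i=a_i\mathcal P_{\dim U_i-1}(g)$ for $i=1,2,3$.
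\end{proposition}

\begin{proof}
1) Note that $m\ge5$. Fix $\omega\in E$, and let $F\ne E$ be the set of coordinates which are proportional to the coordinate $\omega$ on $U_1$. The hyperplane $(U_1)_{F^c}$ of $U_1$ has no common zero in $F^c$, and it contains no unit vector because $U_1$ is connected. So each of its components $A\subset F^c$ has $|A|\ge2$. Such a set is $U_1^\perp$-connected and has $\lambda_{U_1}(A)=1$. Lemma \ref{trio}(c) gives $\lambda_{U_3}(A)=1$, hence $|A|=m-1$. Consequently no two coordinates are proportional on $U_1$, and $E\setminus\{\omega\}$ is $U_1^\perp$-connected for every $\omega$. The same holds for $U_2$.

2) It suffices to bring two of the three spaces into the stated form, because the annihilator of their product then has that form by Lagrange interpolation. The form is preserved by M\"obius transformations of $g$, so a node at infinity does no harm.

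Suppose $\dim U_1=\dim U_2=2$. Then $U_i=a_i\mathcal P_1(g_i)$ with $g_i$ injective, and $1,g_1,g_2,g_1g_2$ are linearly dependent. A reducible relation would hold at two points at most. So $g_2$ is a M\"obius transform of $g_1$, and we are done.

3) Now let $\dim U_1\ge3$, say, and use induction on $m$. Put $L=U_1U_2$. By 1) and Lemma \ref{kneser}, every circuit of the matroid of $L$ has rank at least $3$. This matroid has therefore no three-element circuit, and is neither a wheel nor a whirl. By Tutte's theorem \cite[Thm.~8.8.4]{oxley}, any other 3-connected matroid has an element $\omega$ whose deletion or contraction is 3-connected. With $E'=E\setminus\{\omega\}$, this means that $(U_3)_{E'}$ or $U_3|_{E'}$ is 3-connected.

In the first case consider $(U_1|_{E'},U_2|_{E'},(U_3)_{E'})$, and in the second $((U_1)_{E'},U_2|_{E'},U_3|_{E'})$. By 1) and Lemma \ref{trio} this is a tight trio. Its members have dimension at least $2$, as does every 3-connected space on four or more points. By induction, $U_2$ and one further member $U$ of the original trio have bases $(b_l)$ and $(v_j)$ which restrict on $E'$ to $(ag^l)$ and $(a'g^j)$.

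The connected space $UU_2$ contains no unit vector. Hence the identities $v_{j+1}b_l=v_jb_{l+1}$ extend from $E'$ to $\omega$. They force the non-zero sequences $(v_j(\omega))$ and $(b_l(\omega))$ to be geometric, with a common ratio in $\R\cup\{\infty\}$. We take this ratio as $g(\omega)$. It differs from the other nodes by 1).
\end{proof}

\section{Stresses of maximal rank}\label{s:stress}
In this section $V$ is 3-connected and $r\ge3$. We put $k=1$ if $V$ is not self-conjugate. Otherwise we put $k=2$ and assume $V=\overline V$. For $c\in\C^E$ let
\[
Q_c(v,w)=\langle c,v\overline w\rangle\quad(v,w\in V),\qquad K(c)=\{v\in V:Q_c(v,\cdot)=0\}.
\]
A {\em stress} at $(p,q)$ is a vector $c\in T(p,q)^\perp$. Its kernel $K(c)$ contains $p$, and also $q$ if $k=2$. For real $c$ we have $p\in K(c)$ exactly when $c\in T(p)^\perp$.

\begin{lemma}\label{Xi}
The set $\{c\in\R^E:\dim K(c)\ge k\}$ has a non-empty relatively open subset $\Xi$ which is a manifold of codimension $2k-1$, and on which the following holds. The form $Q_c$ is positive semidefinite, and $K(c)$ has dimension $k$ and no common zero. If $k=2$, at least three coordinates are pairwise non-proportional on $K(c)$.
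\end{lemma}

\begin{proof}
1) Choose $r$ coordinates which are independent on $V$, remove $k$ of them, and let $c^0$ be the indicator of the rest. If $k=2$, fix a further coordinate. By 3-connectedness its expansion involves at least two of the $r$ coordinates, and we remove two of those. This gives three pairwise non-proportional coordinates on $K(c^0)$.

Near $c^0$, the condition $\dim K(c)\ge k$ is the vanishing of a real symmetric $k\times k$ Schur complement. Its differential $c'\mapsto Q_{c'}|_{K(c)}$ is onto. We obtain a manifold $\Xi$ with tangent spaces $(K\overline K)^\perp\cap\R^E$, where $K=K(c)$. It has all the stated properties, except possibly the one about common zeros. Shrink it to an open set on which all ranks $r_{K(c)}(A)$ are constant.

2) Suppose $K$ has a common zero. Take $0\ne a\in K$, vanishing at one further coordinate if $k=2$, and let $B=\operatorname{supp}a$. Then $|B|,|B^c|\ge k$, and the line $K(c)\cap V_B=\C a$ moves smoothly with $c\in\Xi$. The space $V'=\{v\in V:Q_c(V_B,v)=0\}$ has dimension $r-\dim V_B+1$.

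Let $v\in V'$. Differentiating $Q_c(a,v)=0$ along $\Xi$ gives $\langle c',a\overline v\rangle=0$ for all tangent vectors $c'$. Hence $a\overline v\in K\overline K$. By the choice of $a$, the elements of $K\overline K$ supported in $B$ lie in $a\overline K$. So $v|_B\in K|_B$. It follows that $\dim V_{B^c}\ge\dim V'-k$, that is, $\lambda_V(B)\le k-1$. This contradicts 3-connectedness.
\end{proof}

We now introduce the two conditions of the main theorem:
\begin{gather}
\kappa(\pi)\ge2r\quad\mbox{for every partition $\pi$ of $E$ with $|\pi|\ge2$},\label{C1}\\
\dim V\overline V\ge2r.\label{C2}
\end{gather}
By Proposition \ref{rank}, condition (\ref{C1}) says that $T(p)$ is generically connected. It implies $\dim Z(V)=2r-1$ and $m\ge2r$. Condition (\ref{C2}) says that at least $2r$ of the intensities $|p_\omega|^2$ are linearly independent.

\begin{proposition}\label{stress}
{\bf (Stress of maximal rank).} Assume {\rm(\ref{C1})} and {\rm(\ref{C2})}. Then a generic stress $c$ at a generic pair $(p,q)$ has $\dim K(c)=k$.
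\end{proposition}

\begin{proof}
1) The stresses form a vector bundle over the Zariski open set where $\dim T(p,q)=2r-1$. By semicontinuity it suffices to find a single $c\in\Xi$ and $p\in K(c)$ with $\dim T(p)=2r-1$.

The pairs $(c,p)$ with $c\in\Xi$ and $p\in K(c)$ form a real manifold of dimension $m+1$. Pass to a non-empty open subset on which $p$ has no zeros, $p$ and $\overline p$ are independent if $k=2$, and the map $(c,p)\mapsto p$ has constant rank. We also arrange that, for every $A\subset E$, the spaces $(V/p)|_A\cap\R^A$ and $(V/p)^\perp|_A\cap\R^A$ have constant dimension. The fibre over $p$ is open in $T(p)^\perp$, because every real stress at $p$ has a kernel of dimension at least $k$. So the image is locally a manifold $Y\subset V$ with $\dim Y=\dim T(p)+1$.

Fix such a pair $(c,p)$, put $U=V/p$, and define the real spaces
\[
H=U\cap\R^E,\qquad R=\re U,\qquad\Sigma=R^\perp,\qquad D=\{\im(v/p):v\mbox{ tangent to $Y$ at $p$}\}.
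\]
We have $R=T(p)/|p|^2$ and $\dim R=2r-\dim H$. We assume $\dim H\ge2$ and derive a contradiction.

Every element of $D$ is the initial velocity of a curve $\theta(t)=\arg(p(t)/p)$ with $p(t)\in Y$. Lemma \ref{phase} and (\ref{real}) therefore give, for all $A$,
\begin{equation}\label{incl}
(U|_A\cap\R^A)\,D|_A\subset R|_A,\qquad(U^\perp|_A\cap\R^A)\,D|_A\subset H^\perp|_A.
\end{equation}

2) We claim that $Q_c(hp,hp)>0$ for non-constant $h\in H$. If this number vanishes, then $hp\in K(c)$, which settles the case $k=1$. If $k=2$, then also $h\overline p\in K(c)$, so $h$ acts on the plane $K(c)$. Three non-proportional coordinates are eigenvectors of the transposed action. So the action is scalar, and $h$ is constant.

If $h\in H\cap D$, then $h^2\in R$ by (\ref{incl}). Since $c|p|^2\in\Sigma$, we get $Q_c(hp,hp)=0$, and $h$ is constant. On the other hand $H+D\subset R$ and $\dim D\ge\dim Y-\dim H=\dim R+1-\dim H$. Hence $H\cap D$ consists exactly of the constants, and
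\begin{equation}\label{HD}
R=H+D=HD,\qquad\dim R=\dim H+\dim D-1,\qquad2\dim R=2r-1+\dim D.
\end{equation}
If $\dim D=1$, then $U=H+iH$. In that case $V$ is self-conjugate, while the claim gives $\dim K(c)=1$, which is impossible. Thus $\dim D\ge2$. Also $\dim\Sigma=m-2r+\dim H\ge2$.

3) Let $A$ be $R$-connected. The first inclusion in (\ref{incl}) is an equality by (\ref{HD}), and its first factor has dimension $2r_V(A)-r_R(A)$. Lemma \ref{kneser} gives $2r_R(A)\ge2r_V(A)-1+r_D(A)$. Sum this over a partition $\pi$ into at least two $R$-connected sets. With (\ref{HD}) and (\ref{C1}) we find
\begin{equation}\label{excess}
2\varepsilon_R(\pi)\ge\kappa(\pi)-(2r-1)+\varepsilon_D(\pi)\ge1+\varepsilon_D(\pi).
\end{equation}
The partition into the components of $R$ has $\varepsilon_R=0$, so $R$ is connected. Therefore $(H,D,\Sigma)$ is a tight trio.

4) We show that $H$ is 3-connected. Suppose $\lambda_H(B)=1$ with $|B|,|B^c|\ge2$. The components of $H^\perp|_B$ and $H^\perp|_{B^c}$ form a partition with $\varepsilon_{H^\perp}=1$. As $\dim H^\perp\le m-2$, they are not all singletons. So there is an $H^\perp$-connected set $A$ with $|A|,|A^c|\ge2$ and $\lambda_H(A)=1$. Lemma \ref{trio}(c) gives $\lambda_D(A)=\lambda_R(A)=1$.

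Let $\pi$ consist of the components of $R|_A$ and $R|_{A^c}$. Then $\varepsilon_R(\pi)=1$, and (\ref{excess}) gives $\varepsilon_D(\pi)\le1=\lambda_D(A)$. Hence $D|_A$ splits along the components of $R|_A$, and so does the connected space $H^\perp|_A=D|_A\Sigma|_A$. Thus $A$ is $R$-connected as well.

Parts (b) and (a) of Lemma \ref{trio} now apply to both inclusions in (\ref{incl}). They give $U|_A\cap\R^A=H|_A$ and $U^\perp|_A\cap\R^A=\Sigma|_A$. By (\ref{real}),
\[
2r_U(A)=r_R(A)+r_H(A),\qquad2r_{U^\perp}(A)=r_{H^\perp}(A)+r_\Sigma(A).
\]
Adding these and using (\ref{lambda}), we get $2\lambda_V(A)=\lambda_R(A)+\lambda_H(A)=2$. But $V$ is 3-connected.

5) Proposition \ref{vosper} now applies. Put $j=\dim H-1$, $n=\dim D-1$ and $s=\dim\Sigma=m-j-n-1$. Since $1\in H\cap D$, there are real polynomials $a\in\mathcal P_j$ and $b\in\mathcal P_n$, without zeros at the distinct nodes $g_\omega$, such that
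\[
H=\frac{\mathcal P_j}{a},\qquad D=\frac{\mathcal P_n}{b},\qquad R=\frac{\mathcal P_{j+n}}{ab},\qquad\Sigma=\frac{ab\,\mathcal P_{s-1}}{\Pi'}.
\]
Here $\Pi(z)=\prod_\omega(z-g_\omega)$, and all functions are evaluated at the nodes. After a M\"obius transformation we have $\deg b=n$.

Taking numerators identifies $R/H$ with the algebra $\mathcal A=\R[z]/(b)$. There is a linear map $J$ on $\mathcal A$ with $J^2=-1$ such that
\[
U=\Big\{\frac{F_1+iF_2}{ab}:\ F_1,F_2\in\mathcal P_{j+n},\ F_1\equiv JF_2\bmod b\Big\}.
\]
In other words, the numerators of $U$ are those which reduce to the $i$-eigenspace of $J$. Let $\ell(F)$ be minus the sum of the residues of $F/(b\Pi)$ at the roots of $b$. The form $\ell(F_1F_2)$ is non-degenerate on $\mathcal A$, and the residue theorem gives
\begin{equation}\label{res}
\ell(F)=\sum_\omega\frac{F}{b\,\Pi'}(g_\omega)\qquad\mbox{if }\deg F\le m+n-2.
\end{equation}
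Adjoints will refer to this form. An operator which commutes with $z$ is a multiplication, and so is self-adjoint.

6) Fix $\Theta\in\mathcal P_n$ and a curve $\theta(t)$ as in 1) with $\theta'=\Theta/b$. Apply Lemma \ref{phase} to $h=\eta/a$ with $\eta\in\mathcal P_j$. The numerator of $h'$ reduces to $J(\eta\Theta)$. Pair the second order relation with $ab\sigma/\Pi'\in\Sigma$, where $\sigma\in\mathcal P_{s-1}$. By (\ref{res}),
\[
2\ell\big(\sigma\Theta\,J(\eta\Theta)\big)=-\big\langle\sigma\eta\,b/\Pi',\theta''\big\rangle.
\]
The right side depends only on the product $\sigma\eta$. Compare the pairs $(z\sigma,1)$ and $(\sigma,z)$, and put $\Gamma=zJ-Jz$. We obtain
\begin{equation}\label{skew}
\ell\big(\sigma\Theta\,\Gamma(\Theta)\big)=0\qquad\mbox{for all }\Theta\in\mathcal A,\ \sigma\in\mathcal P_{s-2}.
\end{equation}

Suppose $s\ge3$. Then $\Gamma$ and $z\Gamma$ are both skew-adjoint. So $\Gamma$ commutes with $z$, is self-adjoint, and vanishes. The $i$-eigenspace of $J$ is now an ideal of $\C[z]/(b)$, generated by a divisor $b_1$ of $b$. By dimension, $U$ consists of the functions $b_1F/(ab)$ with $F\in\C[z]$ and $\deg F<r$. The nodes are real, so $\dim U\overline U\le2r-1$. This contradicts (\ref{C2}).

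Suppose $s=2$. Then $j=1$ and $m=2r=n+4$. Since $\Gamma$ is skew-adjoint, $J-J^*$ commutes with $z$. It is thus both self-adjoint and skew-adjoint, so $J=J^*$. The two eigenspaces of $J$ are then orthogonal, and $\ell(F_1\overline{F_2})=0$ for any two numerators $F_1,F_2$ of $U$. By (\ref{res}), the vector $a^2b/\Pi'$ annihilates $U\overline U$. So $\dim U\overline U\le m-1=2r-1$, which again contradicts (\ref{C2}).
\end{proof}

\section{Uniqueness}\label{s:unique}
We can now prove the central result. The degree argument for necessity is modeled on \cite{hendrickson,ght}.

\begin{theorem}\label{main}
{\bf (Generic uniqueness).} Let $V\subset\C^E$ be 3-connected of dimension $r\ge3$. A generic $p\in V$ is determined by $|p|$ if and only if {\rm(\ref{C1})} and {\rm(\ref{C2})} hold. If one of them fails, then a non-empty open set of $p\in V$ is not determined. For this last statement $V$ need only be connected.
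\end{theorem}

\begin{proof}
1) Assume both conditions. For generic $p$, the point $|p|^2$ is a smooth point of $Z=Z(V)$ with tangent space $T(p,\overline p)$. By Proposition \ref{stress} there is a stress $c$ with $\dim K(c)=k$. If $|p'|=|p|$, then $T(p',\overline{p'})$ lies in the same tangent space, so $p'\in K(c)$. For $k=1$ we are done. For $k=2$ we have $p'=\alpha p+\beta\overline p$. Generically $p^2,|p|^2,\overline p^2$ are independent, and comparing coefficients in $|p'|^2=|p|^2$ gives $\alpha\overline\beta=0$.

2) Now let one of the conditions fail. If $\dim Z<2r-1$, the generic fibres of $p\mapsto|p|^2$ have dimension at least $2$, and the claim follows. So let $\dim Z=2r-1$ and put $d=2r-2$. The map $\psi(p)=|p|^2/\|p\|^2$ sends the compact $d$-manifold $\mathbb PV$ into the set $Z_1$ of real points of $Z$ with coordinate sum $1$. It is generically an immersion. We claim that the smooth $d$-dimensional part of $Z_1$ has a connected component $N$ in which the image of $\psi$ is a proper subset with non-empty interior.

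If (\ref{C2}) fails, then $Z_1$ is an affine space and this is clear. If (\ref{C1}) fails, then $T(p)$ splits generically along some $A,A^c$, and $Z=Z(V|_A)\times Z(V|_{A^c})$ by dimension. Write $|p|^2=(f_1,f_2)$ for generic $p$. The normalized points $(f_1,tf_2)$, $t>0$, lie in the same component $N$ as $\psi(p)$. If they all belong to the image, then by compactness $f_1$ and $f_2$ are squared magnitudes of vectors in $V_A$ and $V_{A^c}$. Were this so for all generic $p$, we would get $\dim Z\le2\dim V_A+2\dim V_{A^c}-2<2r-1$. This proves the claim.

3) The boundary of the image in $N$ is semi-algebraic and separates $N$, so it has dimension $d-1$. The values of $\psi$ with infinite fibre form a set of dimension at most $d-2$, because the critical set has dimension less than $d$. The fixed points of the twin map, if there is one, have dimension $r-1\le d-2$. So there is a boundary point $f=\psi(y)$ with finite fibre such that $y$ is not its own twin.

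Take a small closed ball $\Omega$ around $y$, disjoint from its twin, with $\psi(\Omega)\subset N$ and $f\notin\psi(\partial\Omega)$. The degree modulo $2$ of $\psi|_\Omega$ is constant near $f$. It is zero, since $f$ is a limit of points outside the image. Hence every point near $y$ which is mapped to a regular value shares that value with a second point of $\Omega$. These points form a non-empty open set.
\end{proof}

\begin{remark}
Suppose any $r$ coordinates are independent on $V$, and $m\ge2r\ge6$. Then $r_V(A)=\min(|A|,r)$, so $V$ is 3-connected and satisfies (\ref{C1}). For such full spark systems the rank condition (\ref{C2}) alone decides generic uniqueness.
\end{remark}

\begin{remark}
Let $V$ be the space of edge vectors of the planar realizations of a 3-connected graph. Then (\ref{C1}) says that the rigidity matroid is connected, and (\ref{C2}) follows from it. In this case Theorem \ref{main} reduces to the characterization of generic global rigidity in the plane \cite{hendrickson,connelly,jj}.
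\end{remark}

For an unknown support we must also recover $V$ from the data. The corresponding question for graphs is studied in \cite{gtt}. We use the following theorem of Loewy \cite{loewy}. Let $P$ be an irreducible matrix of order $m\ge4$ whose blocks $P[A,A^c]$ have rank at least $2$ whenever $|A|,|A^c|\ge2$. Then every matrix with the same principal minors is diagonally similar to $P$ or to $P^T$.

\begin{proposition}\label{space}
{\bf (Recovery of the subspace).} Let $V$ be 3-connected with $r\ge3$, and assume {\rm(\ref{C1})}, {\rm(\ref{C2})}. If $\dim V'\le r$ and $Z(V)\subset Z(V')$, then $V'=uV$ or $V'=u\overline V$ for some $u$ without zeros.
\end{proposition}

\begin{proof}
By dimension, $Z(V')=Z(V)=:Z$ and $\dim V'=r$. Hence $V'$ is connected and satisfies (\ref{C1}), (\ref{C2}). Write a generic point of $Z$ as $f=pq=p'q'$, with generic pairs for $V$ and $V'$. The two pairs have the same stresses. Let $c$ be a generic one.

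1) Let $k=1$. Let $\Delta(c)$ and $\Delta'(c)$ be the determinants of $Q_c$ in orthonormal bases of $V$ and $V'$. By the Cauchy-Binet formula, $\Delta$ is affine in each variable, and its monomials are the bases of the matroid of $V$. A factorization of $\Delta$ would separate the variables and disconnect $V$, so $\Delta$ is irreducible. In the proof of Proposition \ref{stress} we found that $Y$ is open in $V$. So the stresses at generic points fill a real open piece of the hypersurface $\Delta=0$, and $\Delta'$ vanishes there. Comparing degrees and values at $c=1$ gives $\Delta'=\Delta$.

Let $P$ be the orthogonal projector on $V$. Then $\Delta(1+t)=\det(I+P\operatorname{diag}t)$, so the projector on $V'$ has the same principal minors as $P$. Since $\rank P[A,A^c]=\lambda_V(A)$, Loewy's theorem gives the assertion.

2) Let $k=2$ and $V=\overline V$. Then $K=K(c)$ is spanned by $p,q$, and $p/q$ is injective on $E$. Let $K_1\subset V'$ and $K_2\subset\overline{V'}$ be the two kernels of the form $\langle c,vw\rangle$; they have equal dimension. Both product maps are submersions onto $Z$ near $f$, with one-dimensional fibres. The points near $f$ whose tangent space is annihilated by $c$ form the local image of $K\times K$, and also that of $K_1\times K_2$. Thus $\dim K_i=2$ and $K_1K_2=K^2$.

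The coordinates define $m\ge5$ distinct points on a smooth conic in the projective dual of $K^2$. They also lie on the conic cut out by the Segre quadric $\mathbb PK_1^*\times\mathbb PK_2^*$. The two conics coincide, and projection on the factors shows $K_i=u_iK$ with $u_i$ free of zeros. The product $u_1u_2$ preserves the connected space $K^2$, so it is constant.

3) Suppose $\lambda_{V'}(A)=1$ with $|A|,|A^c|\ge2$. The hyperplane $V_0=V'_A\oplus V'_{A^c}$ contains some $a\in K_1$ with, say, $1_Aa\ne0$. The vector $1_Aac$ annihilates $\overline{V_0}$, and also the generic vector $q'\notin\overline{V_0}$. So $1_Aa\in K_1=u_1K$. This is impossible, since $1_Aa$ has two zeros.

Thus $V'$ is 3-connected. As $\dim K_1=2$, Proposition \ref{stress} forces $V'=\tau\overline{V'}$. Then $K_1=\tau K_2$, and $u_1^2$ is proportional to $\tau$. Up to scalars this leaves finitely many choices of $u_1$. Every generic $p\in V$ satisfies $u_1p\in V'$ for one of them, and so $u_1V=V'$ for one of them.
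\end{proof}

\section{Support and sparsity priors}\label{s:fourier}
We return to the spaces $V_S$ and translate the hypotheses.

\begin{lemma}\label{quasi}
If $2\le|S|\le|G|-2$ and $S$ is not quasi-periodic, then $V_S$ is 3-connected.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{V_S}$. The components of $V_S$ are the cosets of a subgroup, and they are not singletons. By (\ref{coset}), $V_S$ is connected. Suppose it is not 3-connected, and let $A$ be a smallest set with $2\le|A|\le m/2$ and $\lambda(A)=1$. By (\ref{coset}), $A$ is not a coset. So some translate $A'\ne A$ meets $A$. Submodularity and symmetry give $\lambda(A\cap A')=\lambda(A\setminus A')=1$. By minimality both sets are singletons.

Thus $A=\{\omega,\omega'\}$. By (\ref{lambda}), these two coordinates are proportional on $V_S$ or on $V_S^\perp$. Then $S$ or $G\setminus S$ lies in a coset of the kernel of the character $\omega/\omega'$, and $S$ is quasi-periodic.
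\end{proof}

\begin{theorem}\label{fourier}
{\bf (Fourier phase retrieval).} Let $S\subset G$ with $|S|\ge3$.
\begin{itemize}
\item[(a)] Suppose {\rm(\ref{crit})} holds and $S$ is not quasi-periodic. Then for generic $x\in\C^S$, every signal $x'$ with at most $|S|$ non-zero entries and $|\widehat{x'}|=|\widehat x|$ is a trivial associate of $x$.
\item[(b)] Suppose {\rm(\ref{crit})} fails. Then every $x$ in a non-empty open subset of $\C^S$ shares its Fourier magnitude with some $x'\in\C^S$ which is not a trivial associate.
\end{itemize}
\end{theorem}

\begin{proof}
Since $V_S\overline{V_S}=V_{S-S}$, the first inequality in (\ref{crit}) is (\ref{C2}). By (\ref{coset}), the second is (\ref{C1}) for partitions into cosets. The generic components of $T(p)$ form such a partition, with $\kappa\le2r-1$. So the second inequality makes $T(p)$ connected, and it is equivalent to (\ref{C1}).

Suppose $V_S$ is connected and $uV_S=V_{S'}$, where $u$ has no zeros. Both spaces are translation invariant, so every translate of $u$, divided by $u$, preserves $V_S$ and is constant. Hence $u$ is a multiple of a character, and $S'$ is a translate of $S$. As $\overline{V_S}=V_{-S}$, the space $V_S$ is self-conjugate exactly when $S=g-S$ for some $g$. The twin of $x$ is then $\overline{x(g-\cdot)}$. By (\ref{coset}), no non-zero translation fixes $S$. So for signals with support equal to $S$, the exceptions allowed in Section \ref{s:prep} are exactly the trivial associates in $\C^S$.

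Part (b) now follows from Theorem \ref{main} if $V_S$ is connected. If it is not, we may rotate the phases on its components independently.

For (a), Lemma \ref{quasi} and Theorem \ref{main} settle the case $x'\in\C^S$. Let $|S'|\le|S|$, where $S'$ is not a translate of $S$ or $-S$. By Proposition \ref{space}, $Z(V_S)\not\subset Z(V_{S'})$. Hence $|\widehat x|^2\notin Z(V_{S'})$ for generic $x$, and there are finitely many such $S'$. In all remaining cases $x'$ has a trivial associate in $\C^S$.
\end{proof}

\begin{corollary}\label{cube}
{\bf (Oversampling ratio two).} Let $d\ge2$, $3\le n\le M$, and $S=\{0,\dots,n-1\}^d\subset\Z_M^d$. A generic $x\in\C^S$ is determined by $|\widehat x|$ up to trivial associates if and only if $M^d>2n^d$.
\end{corollary}

\begin{proof}
Equality $M^d=2n^d$ cannot occur, so necessity follows from Theorem \ref{fourier}(b). Let $M^d>2n^d$. Then $|S-S|=\min(2n-1,M)^d\ge2n^d$. It suffices to prove $|S+\Lambda|\ge|S|+|\Lambda|$ for $\Lambda\ne\{0\},G$, as this also excludes quasi-periodicity.

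Let $\Lambda_i\subset\Z_M$ consist of the $i$th coordinates of those elements of $\Lambda$ whose later coordinates vanish. Put $h_i=|\Lambda_i|$ and $k_i=\min(n,M/h_i)$. Then $|\Lambda|=\prod h_i$, and $\{0,\dots,n-1\}+\Lambda_i$ has $h_ik_i$ elements. Counting fibres one coordinate at a time gives $|S+\Lambda|\ge\prod h_ik_i$. So we need
\[
\Big(1-\frac1{\prod k_i}\Big)\prod_i\min\Big(h_i,\frac Mn\Big)\ge1.
\]
Let $l\ge1$ be the number of indices with $h_i\ge2$. If $l=d$, the first factor is at least $\frac12$ and the second at least $2$. If $l<d$, the left side is at least $(1-n^{l-d})\min(2,M/n)^l$. For $d\ge3$ this is at least $(1-n^{-2})(1+n^{-1})\ge1$. For $d=2$ we have $M\ge n+2$, and it is at least $(1-n^{-1})(1+2n^{-1})\ge1$.
\end{proof}

\begin{corollary}\label{prime}
{\bf (Sparse signals of prime length).} Let $N$ be prime and $S\subset\Z_N$ with $|S|\ge3$. A generic $x\in\C^S$ is determined by $|\widehat x|$ among all $|S|$-sparse signals, up to trivial associates, if and only if $|S-S|\ge2|S|$. Equivalently, $|S|<N/2$ and $S$ is not an arithmetic progression.
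\end{corollary}

\begin{proof}
There are no subgroups other than $\{0\}$ and $G$, so Theorem \ref{fourier} gives the first statement. By Vosper's theorem \cite{vosper}, $|S-S|\le2|S|-1\le N-2$ forces $S$ to be a progression. This gives the second.
\end{proof}

\begin{example}
For composite length the constraint ratio alone does not decide. Let $G=\Z_{7l}$ with $l\ge2$, let $\Lambda=7G$, and let $S=\{0,1,3\}+\Lambda$. Then $|S-S|=7l>2|S|$. Yet by Corollary \ref{trans} the solution set has dimension at least $l$ for generic $x$.
\end{example}

\section{Gerchberg-Saxton}\label{s:gs}
Let the prior set $\A$ be either $\C^S$ or the set of all $|S|$-sparse signals. For measured magnitudes $b\ge0$ put $\B=\{y:|\widehat y|=b\}$, where the Fourier transform is unitary. Error reduction generates $x_{\nu+1}\in P_\A(P_\B(x_\nu))$. With noisy data, $\A\cap\B$ is usually empty.

That transversality gives a local linear rate is well known; see \cite{ac,nr}. The preceding sections supply the hypothesis and identify the limit.

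\begin{theorem}\label{gs}
{\bf (Linear convergence to the signal).} Let $S$ be as in Theorem {\rm\ref{fourier}(a)}. For generic $x\in\C^S$ there are $\delta,C>0$ and $\rho\in(0,1)$ with the following property. Let $\eta=\|b-|\widehat x|\|\le\delta$, and suppose an error reduction sequence has $\dist(x_\nu,\B)\le\delta$ for some $\nu\ge1$. Then $\|x_\nu-x^\sharp\|=O(\rho^\nu)$ for some $x^\sharp\in\A$. This limit satisfies $\dist(x^\sharp,\B)=\dist(\A,\B)$ and lies within $C\eta$ of a trivial associate of $x$.
\end{theorem}

\begin{proof}
1) We may assume that $x$ has no zero on $S$, that $p=\widehat x$ has no zero, and that transversality and the conclusion of Theorem \ref{fourier}(a) hold. Near the circle $\{e^{i\alpha}x\}$, both priors and their projectors agree. In Fourier coordinates one step is the smooth map
\[
F_b(v)=P_{V_S}\big(b\,v/|v|\big)=v-\nabla f_b(v),\qquad f_b(v)=\tfrac12\big\||v|-b\big\|^2,\quad v\in V_S.
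\]
For $b=|p|$, the Hessian of $f_b$ at $p$ is the form $w\mapsto\|\re(\overline pw)/|p|\|^2$. It lies between $0$ and $\|w\|^2$, and by transversality its kernel is $i\R p$.

The map $F_b$ commutes with global phases, so it descends to the quotient of $V_S\setminus\{0\}$ by the circle group. For $b=|p|$ its derivative at the class of $p$ has norm less than $1$. Hence, for small $\eta$, it is a $\rho$-contraction of a fixed ball around that class. Its unique fixed point there, the class of some $p^\sharp$, is at distance $O(\eta)$ from the class of $p$. Since $\langle F_b(p^\sharp),\overline{p^\sharp}\rangle=\langle b,|p^\sharp|\rangle>0$, we have $F_b(p^\sharp)=p^\sharp$. The steps $\nabla f_b(\widehat x_\nu)$ are therefore $O(\rho^\nu)$, and the iterates converge at this rate to some $e^{i\alpha}p^\sharp$.

2) The trivial associates of $x$ in $\A$ form finitely many circles. By symmetry, 1) applies to each of them, with the same limiting residual. A point $x'\in\A$ with $\dist(x',\B)\le\delta$ has $\||\widehat{x'}|-|\widehat x|\|\le2\delta$. If $\delta$ is small, compactness and Theorem \ref{fourier}(a) place $x'$ in one of the balls from 1). This proves convergence and the error bound.

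Finally, a global minimizer of $\dist(\cdot,\B)$ on $\A$ has residual at most $\eta\le\delta$. It is a critical point of $f_b$ in one of these balls, and so it belongs to the fixed circle there.
\end{proof}

\begin{remark}
Step 1) needs only the inequalities of Corollary \ref{trans}. If those fail, a generic signal lies on a continuum of inequivalent exact solutions, and no method can identify it. Thus, for every support, error reduction is generically locally linearly convergent whenever the generic signal is locally identifiable.
\end{remark}

\end{document}
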